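\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\nsX}{\check{X}}
\newcommand{\nse}{\check{\epsilon}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\tsr}{\otimes}

\title{Nonstandard braid relations and products of two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonstandard Hecke algebra was introduced by Mulmuley and Sohoni as a tool for the Kronecker problem. Blasiak placed its first interesting case in a family $\nsH^{(k)}_3\subseteq\HH_3^{\tsr k}$, classified the irreducible representations of these algebras, and found an integral presentation whose braid relation involves Chebyshev polynomials. We give a short proof of these results. Over $\QQ(u)$ the algebra is generated by two involutions, and the nonstandard braid relation is the minimal polynomial of their product. This product is a $k$-th tensor power, so its eigenvalues can be read off from the case $k=1$. The argument also proves Blasiak's generalization to all dihedral groups.
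\end{abstract}

\maketitle

\section{Introduction}

The Kronecker problem asks for a positive combinatorial rule for decomposing the tensor product of two irreducible representations of the symmetric group $\Sym_r$. These tensor products are defined by the coproduct $w\mapsto w\tsr w$, which has no natural counterpart for the Hecke algebra $\HH_r$. As a substitute, Mulmuley and Sohoni proposed a subalgebra $\nsH_r$ of $\HH_r\tsr\HH_r$, the nonstandard Hecke algebra; see \cite{GCT4}. The irreducibles of its Temperley--Lieb quotient are determined in \cite{B2}.

In \cite{B}, Blasiak defines algebras $\nsH^{(k)}_3\subseteq\HH_3^{\tsr k}$ over $\bA=\ZZ[u,u^{-1}]$, the first two of which are $\HH_3$ and $\nsH_3$. Put $[2]=u+u^{-1}$, let $T_j(x)$ be the Chebyshev polynomial of the first kind, and set
\begin{equation}\label{e Fk}
a^{(j)}=T_j\Big(\frac1{[2]}\Big),\qquad
F_k(y)=\prod_{j=1}^k\Big(y-\big([2]^ka^{(j)}\big)^2\Big).
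\end{equation}
His main results say that $\nsH^{(k)}_3$ is presented by generators $\sP_1,\sP_2$, the relations $\sP_i^2=[2]^k\sP_i$, and the \emph{nonstandard braid relation}
\begin{equation}\label{e braid}
\sP_1F_k(\sP_2\sP_1)=\sP_2F_k(\sP_1\sP_2),
\end{equation}
and that over $\QQ(u)$ it is split semisimple, with two irreducibles of dimension one and an irreducible of dimension two for each root of $F_k$.

The proof in \cite{B}, the only one we know of for general $k$, starts with the representations. It decomposes the tensor product of two $2$-dimensional modules by a computation with $4\times4$ matrices that has three degenerate cases. An induction on $k$, using two dualities, then gives the irreducibles and semisimplicity, and the relation is tested on each irreducible.

We obtain the relation first, with no representation theory and no induction on $k$. There are involutions $\tau_1,\tau_2\in\QQ(u)\HH_3$ such that
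\[
\sP_i=\tfrac12[2]^k\big(1+\tau_i^{\tsr k}\big).
\]
The ordinary braid relation says that $\tau_1\tau_2$ is diagonalizable with eigenvalues $1,t^2,t^{-2}$, where $\frac12(t+t^{-1})=\frac1{[2]}$. Hence $g=(\tau_1\tau_2)^{\tsr k}$ satisfies
\[
\prod_{j=-k}^k(g-t^{2j})=0,
\]
and pairing the factors $j$ and $-j$ turns this equation into \eqref{e braid}. The same eigenvalues show that the algebra has dimension $4k+2$. From this number it follows both that there are no further relations and that there are no further irreducibles.

Several ingredients come from earlier work. The involutions $\tau_i$ were used by Mitsuhashi \cite{M} to define the alternating Hecke algebra. That the ordinary braid relation is a polynomial equation in $\tau_1\tau_2$ appears in the work of Etingof--Rains \cite{ER} and Ogievetsky--Poulain d'Andecy \cite{OP}, and our Lemma~\ref{l dimension}(i) extends the parity argument of \cite[\S2]{OP} from $k=1$ to all $k$. The central element $Z$ of Lemma~\ref{l factor} is a classical device in the study of two projections \cite{D,H}. From \cite{B} we keep the matrices \eqref{e X}, the automorphism $\theta\tsr1\tsr\cdots\tsr1$, and the count of alternating words. What we add is the use of the single element $(\tau_1\tau_2)^{\tsr k}$ in place of the decomposition of tensor products.

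Section~\ref{s algebras} defines the algebras and expresses their dimension through a minimal polynomial. Section~\ref{s braid} proves the results on $\nsH^{(k)}_3$ stated above (Theorem~\ref{t main}). Section~\ref{s dihedral} proves their extension to dihedral groups (Theorem~\ref{t dihedral}), without the Kilmoyer--Solomon classification, the analytic independence lemma, or the Gr\"obner bases used for this in \cite{B}. We do not discuss the cellular bases of \cite[\S5]{B}.

\section{Nonstandard Hecke algebras and involutions}\label{s algebras}

We recall the definition of $\nsH^{(k)}_W$ and then replace its generators by involutions. Throughout, $k\ge1$, and $W$ is the dihedral group of order $2m\ge4$ with simple reflections $s_1,s_2$. The case $m=3$ is $W=\Sym_3$, for which we write $\HH_3$ and $\nsH^{(k)}_3$.

\subsection{}
Let $K=\QQ(u)$ and let $\Omega$ be an algebraic closure of $\CC(u)$. The Hecke algebra $\HH_W$ is the $\bA$-algebra with generators $T_{s_1},T_{s_2}$ and relations
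\[
(T_{s_i}-u)(T_{s_i}+u^{-1})=0,\qquad
T_{s_1}T_{s_2}T_{s_1}\cdots=T_{s_2}T_{s_1}T_{s_2}\cdots\quad(m\text{ factors each}).
\]
It is free of rank $2m$ over $\bA$ and has an automorphism $\theta$ with $\theta(T_{s_i})=-T_{s_i}^{-1}$. The element $C'_i=T_{s_i}+u^{-1}$ satisfies $(C'_i)^2=[2]C'_i$, so $p_i^+=C'_i/[2]$ and $p_i^-=1-p_i^+$ are complementary idempotents.

\begin{definition}[\cite{B}]\label{d nsH}
The \emph{nonstandard Hecke algebra} $\nsH^{(k)}_W$ is the $\bA$-subalgebra of $\HH_W^{\tsr k}$ generated by
\[
\sP_i=[2]^k\sum p_i^{\alpha_1}\tsr\cdots\tsr p_i^{\alpha_k},\qquad i=1,2,
\]
where the sum is over all $\alpha\in\{+,-\}^k$ with an even number of minus signs.
\end{definition}

For $k=1$ we have $\sP_i=C'_i$ and $\nsH^{(1)}_W=\HH_W$. For a field $L$ between $K$ and $\Omega$, we write $L\nsH^{(k)}_W=L\tsr_\bA\nsH^{(k)}_W$. Since $L$ is flat over $\bA$, this is the $L$-subalgebra of $(L\HH_W)^{\tsr k}$ generated by $\sP_1,\sP_2$.

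\subsection{}
Put
\[
\tau_i=p_i^+-p_i^-=\frac{T_{s_i}+T_{s_i}^{-1}}{[2]},\qquad
\sigma_i=\tau_i^{\tsr k},\qquad d=[2]^k.
\]
Then $\tau_i^2=1$ and $\theta(\tau_i)=-\tau_i$. Adding the expansions of $(p_i^++p_i^-)^{\tsr k}$ and $(p_i^+-p_i^-)^{\tsr k}$ gives
\begin{equation}\label{e involution}
\sP_i=\tfrac d2(1+\sigma_i),\qquad \sigma_i^2=1.
\end{equation}
Let $\mu_k(x)$ be the minimal polynomial of
\[
g=\sigma_1\sigma_2=(\tau_1\tau_2)^{\tsr k}
\]
over $K$, or equivalently over $\Omega$.

\begin{lemma}\label{l dimension}
\leavevmode
\begin{enumerate}
\item[(i)] The dimension of $K\nsH^{(k)}_W$ is $2\deg\mu_k$. In particular, $\deg\mu_1=m$.
\item[(ii)] If $\mu_1$ has simple roots, then so does $\mu_k$, and the roots of $\mu_k$ are the products of $k$ roots of $\mu_1$, with repetition allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e involution}, the algebra is generated by $\sigma_1,\sigma_2$. Every word in these involutions equals $g^l$ or $g^l\sigma_2$ for some $l\in\ZZ$, and $g^{-1}\in K[g]$. So the algebra is $K[g]+K[g]\sigma_2$. This sum is direct, because $\theta\tsr1\tsr\cdots\tsr1$ negates each $\sigma_i$ and therefore acts by $1$ on the first summand and by $-1$ on the second.

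(ii) Take a basis of $\Omega\HH_W$ consisting of eigenvectors for left multiplication by $\tau_1\tau_2$. The $k$-fold tensor products of its members form an eigenbasis for $g$.
\end{proof}

\section{The nonstandard braid relation as a minimal polynomial}\label{s braid}

We first show, for any dihedral group, how to read the presentation and the irreducibles from $\mu_k$. We then compute $\mu_k$ for $\Sym_3$.

\subsection{}
For a polynomial $F$, define the odd and even braid expressions
\begin{align*}
B_1(F)&=\sP_1F(\sP_2\sP_1)-\sP_2F(\sP_1\sP_2),\\
B_2(F)&=\sP_1\sP_2F(\sP_1\sP_2)-\sP_2\sP_1F(\sP_2\sP_1).
\end{align*}
Only $B_1$ is needed for $\Sym_3$. Also put
\[
Z=(\sP_1+\sP_2-d)^2,\qquad c_k(\lambda)=\tfrac{d^2}4\big(2+\lambda+\lambda^{-1}\big).
\]
For $\lambda,\nu\in\Omega^\times$ we have $c_k(\lambda)=c_k(\nu)$ exactly when $\nu=\lambda^{\pm1}$. Note that $c_k(1)=d^2$ and $c_k(-1)=0$.

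\begin{lemma}\label{l factor}
Let $\sP_i,\sigma_i$ be elements of any $\Omega$-algebra that satisfy \eqref{e involution}. Let $g=\sigma_1\sigma_2$ and $e\in\{1,2\}$.
\begin{enumerate}
\item[(i)] We have $\sP_i^2=d\sP_i$, $Z=c_k(g)$, and $B_e(F)=F(Z)B_e(1)$ for every $F$.
\item[(ii)] If $F(y)=\prod_{j=1}^r(y-c_k(\lambda_j))$, then
\[
B_e(F)=0\iff (g^e-1)\prod_{j=1}^r(g-\lambda_j)(g-\lambda_j^{-1})=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quadratic relation is a restatement of $\sigma_i^2=1$. Let $Y=\sP_1+\sP_2-d=\frac d2(\sigma_1+\sigma_2)$. Squaring gives $Z=c_k(g)$. Since $Y\sP_1=\sP_2\sP_1$ and $Y\sP_2=\sP_1\sP_2$, we have $Z\sP_1=\sP_1\sP_2\sP_1$ and $Z\sP_2=\sP_2\sP_1\sP_2$. Iterating these gives the formula for $B_e(F)$.

(ii) In $F(Z)B_e(1)$, substitute
\begin{gather*}
Z-c_k(\lambda)=\tfrac{d^2}4(g-\lambda)(g-\lambda^{-1})g^{-1},\\
B_1(1)=\tfrac d2(g-1)\sigma_2,\qquad B_2(1)=\tfrac{d^2}4(g^2-1)g^{-1},
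\end{gather*}
and cancel the invertible factors.
\end{proof}

We use the notation of \cite{B} for the candidate representations. The one-dimensional ones $\nse_+,\nse_-,\nse_1,\nse_2$ send $(\sP_1,\sP_2)$ to $(d,d)$, $(0,0)$, $(d,0)$, $(0,d)$, respectively. The two-dimensional one $\nsX^{(k)}(c)$ is given by
\begin{equation}\label{e X}
\sP_1\mapsto\begin{pmatrix}d&c\\0&0\end{pmatrix},\qquad
\sP_2\mapsto\begin{pmatrix}0&0\\1&d\end{pmatrix}.
\end{equation}

\begin{proposition}\label{p structure}
Suppose that $\mu_k$ has simple roots and has the form
\[
\mu_k(x)=(x^e-1)\prod_{j=1}^r(x-\lambda_j)(x-\lambda_j^{-1}),\qquad e\in\{1,2\},
\]
and that $F(y)=\prod_{j=1}^r(y-c_k(\lambda_j))$ lies in $\bA[y]$.
\begin{enumerate}
\item[(i)] The $\bA$-algebra $\nsH^{(k)}_W$ is presented by the generators $\sP_1,\sP_2$ and the relations $\sP_i^2=d\sP_i$, $B_e(F)=0$. It is free over $\bA$ of rank $4r+2e$.
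\item[(ii)] Let $L$ be a field between $K$ and $\Omega$ containing the $c_k(\lambda_j)$. Then $L\nsH^{(k)}_W$ is split semisimple. Its irreducibles, listed without repetition, are $\nse_+,\nse_-$, the $r$ modules $\nsX^{(k)}(c_k(\lambda_j))$, and, if $e=2$, also $\nse_1,\nse_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=2r+e=\deg\mu_k$.

(i) The relations hold by Lemma~\ref{l factor}, so the $\bA$-algebra $H$ that they define maps onto $\nsH^{(k)}_W$. By the quadratic relations, $H$ is spanned by alternating words in $\sP_1,\sP_2$. Since $F$ is monic, the relation $B_e(F)=0$ identifies the two alternating words of length $N$ modulo shorter words. Applying it to the last $N$ letters of a longer alternating word creates a repeated letter, so such a word is a combination of shorter ones. Thus $H$ is spanned by $2N$ words: the empty word, two of each length $1,\dots,N-1$, and one of length $N$. Their images span $K\nsH^{(k)}_W$, which has dimension $2N$ by Lemma~\ref{l dimension}(i). The images are therefore linearly independent, and $H\to\nsH^{(k)}_W$ is an isomorphism.

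(ii) All the listed assignments satisfy the quadratic relations, so Lemma~\ref{l factor}(i) applies to them with $\sigma_i=2\sP_i/d-1$. On the one-dimensional ones, $B_e(1)$ vanishes. On $\nsX^{(k)}(c)$ we compute
\[
Z=\begin{pmatrix}0&c\\1&0\end{pmatrix}^2=c,\qquad
\sP_1\sP_2-\sP_2\sP_1=\begin{pmatrix}c&cd\\-d&-c\end{pmatrix},
\]
so $F(Z)$ vanishes when $c=c_k(\lambda_j)$. By (i), all of them are representations.

The displayed commutator has determinant $c(d^2-c)$, which is nonzero because $\lambda_j\ne\pm1$. Hence $\sP_1,\sP_2$ have no common eigenvector over any extension of $L$, and the two-dimensional modules are absolutely irreducible. They are pairwise nonisomorphic because $Z$ acts on them by distinct scalars. By the density theorem, $L\nsH^{(k)}_W$ maps onto $L^{2e}\times\operatorname{Mat}_2(L)^r$. Both algebras have dimension $2N$, so this map is an isomorphism.
\end{proof}

\subsection{}
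We can now prove the main results of \cite{B}, namely its Theorems 3.4 and 3.7 together with Corollaries 3.5 and 3.8. Recall $a^{(j)}$ and $F_k$ from \eqref{e Fk}.

\begin{theorem}[Blasiak]\label{t main}
The $\bA$-algebra $\nsH^{(k)}_3$ is free of rank $4k+2$ and is presented by the generators $\sP_1,\sP_2$ and the relations
\[
\sP_i^2=[2]^k\sP_i\quad(i=1,2),\qquad
\sP_1F_k(\sP_2\sP_1)=\sP_2F_k(\sP_1\sP_2).
\]
The algebra $\QQ(u)\nsH^{(k)}_3$ is split semisimple. Its distinct irreducibles are $\nse_+$, $\nse_-$, and $\nsX^{(k)}\big(([2]^ka^{(j)})^2\big)$ for $j=1,\dots,k$.
\end{theorem}

\begin{proof}
Choose $t\in\Omega$ with $\frac12(t+t^{-1})=\frac1{[2]}$. Then $t\notin\CC$, so $t$ is not a root of unity. The defining property of $T_j$ gives $a^{(j)}=\frac12(t^j+t^{-j})$, whence
\[
c_k(t^{2j})=\big([2]^ka^{(j)}\big)^2.
\]
The braid relation of $\HH_3$, in its usual form $C'_1C'_2C'_1-C'_1=C'_2C'_1C'_2-C'_2$, says that $B_1(y-1)=0$ when $k=1$. Since $1=c_1(t^2)$ and $\deg\mu_1=3$, Lemma~\ref{l factor}(ii) shows that $\mu_1(x)=(x-1)(x-t^2)(x-t^{-2})$. By Lemma~\ref{l dimension}(ii),
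\[
\mu_k(x)=(x-1)\prod_{j=1}^k(x-t^{2j})(x-t^{-2j}).
\]
Finally, $F_k\in\bA[y]$ because $T_j\in\ZZ[x]$ has degree $j\le k$. Now apply Proposition~\ref{p structure} with $e=1$, $\lambda_j=t^{2j}$ and $L=K$.
\end{proof}

In \cite{B} the $j$-th two-dimensional irreducible is written $\epsilon_+^{\tsr(k-j)}\tsr\nsX^{(j)}\big(([2]^ja^{(j)})^2\big)$, where $\epsilon_+$ is the trivial representation of the Hecke algebra. This is the module above. Indeed, $\tau_i$ acts by $1$ on $\epsilon_+$, so by \eqref{e involution} each factor $\epsilon_+$ multiplies the matrices of the generators by $[2]$. Multiplying the second basis vector by $[2]^{k-j}$ then restores the form \eqref{e X}, with $c=([2]^ka^{(j)})^2$.

\section{Extension to dihedral groups}\label{s dihedral}

For general $m$ it remains to find the roots of $\mu_1$ and to check that they satisfy no unexpected multiplicative relation. Write $m=2n+e$ with $e\in\{1,2\}$, let $\zeta=\exp(2\pi\sqrt{-1}/m)$, and put
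\[
w_j=2+\zeta^j+\zeta^{-j}=4\cos^2(j\pi/m),\qquad j=1,\dots,n.
\]
These numbers are distinct and nonzero. A different primitive $m$-th root of unity would only permute them.

\subsection{}
The ordinary braid relation has a well-known expression in terms of Chebyshev polynomials; see for instance \cite[\S2]{G}. We prove it in the factored form that we need.

\begin{lemma}\label{l ordinary}
For $k=1$ we have $B_e\big(\prod_{j=1}^n(y-w_j)\big)=0$.
\end{lemma}

\begin{proof}
Here $\sP_1+\sP_2-d=T_{s_1}+T_{s_2}^{-1}=T_{s_2}+T_{s_1}^{-1}$. Multiplying the last two expressions in either order gives $h+h^{-1}=Z-2$, both for $h=T_{s_1}T_{s_2}$ and for $h=T_{s_2}T_{s_1}$. Let
\[
b_l=T_{s_1}T_{s_2}T_{s_1}\cdots-T_{s_2}T_{s_1}T_{s_2}\cdots\qquad(l\text{ factors each}),
\]
so that $b_1=B_1(1)$, $b_2=B_2(1)$ and $b_m=0$. The identity for $h$ yields
\[
b_0=0,\qquad b_3=(Z-1)b_1,\qquad b_{l+4}=(Z-2)b_{l+2}-b_l,
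\]
where for $b_3$ we also use $T_{s_1}^{-1}-T_{s_2}^{-1}=b_1$. These three equations remain true when $b_l$ and $Z$ are replaced by $\sin(l\phi)$ and $4\cos^2\phi$. So one and the same monic polynomial $E$ of degree $n$ satisfies
\[
b_m=E(Z)\,b_e,\qquad \sin(m\phi)=E(4\cos^2\phi)\sin(e\phi).
\]
Taking $\phi=j\pi/m\in(0,\pi/2)$ shows that the roots of $E$ are $w_1,\dots,w_n$. By Lemma~\ref{l factor}(i), $B_e(E)=E(Z)b_e=b_m=0$.
\end{proof}

\subsection{}
Fix square roots $\sqrt{w_j}\in\CC$ and $v_j=\sqrt{[2]^2-w_j}\in\Omega$. For $\bk=(k_1,\dots,k_n)\in\ZZ^n$, let $|\bk|=\sum_j|k_j|$. The multivariate Chebyshev constants $a_\bk$ and $a^1_\bk$ of \cite{B} are obtained by expanding $\cos(\sum_jk_j\phi_j)$ and $\sin(\sum_jk_j\phi_j)$ as polynomials in the $\cos\phi_j$ and $\sin\phi_j$, and then substituting $\sqrt{w_j}/[2]$ for $\cos\phi_j$ and $v_j/[2]$ for $\sin\phi_j$. Define
\[
t_j^{\pm1}=\frac{\sqrt{w_j}\pm\sqrt{-1}\,v_j}{[2]},\qquad
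t^\bk=t_1^{k_1}\cdots t_n^{k_n}.
\]
Then $t^{\pm\bk}=a_\bk\pm\sqrt{-1}\,a^1_\bk$ by de Moivre's formula, and therefore
\begin{equation}\label{e constants}
c_1(t_j^2)=w_j,\qquad
c_k(t^{2\bk})=\big([2]^ka_\bk\big)^2,\qquad
c_k(-t^{2\bk})=\big([2]^ka^1_\bk\big)^2.
\end{equation}

\begin{lemma}\label{l independent}
If $t^\bk\in\CC$, then $\bk=0$. Consequently the elements $\pm t^{2\bk}$, $\bk\in\ZZ^n$, are pairwise distinct.
\end{lemma}

\begin{proof}
We have $v_j^2=u^{-2}(u^2-\zeta^j)(u^2-\zeta^{-j})$, and the $2n$ numbers $\zeta^{\pm j}$ are distinct. So no product of the $v_j^2$ over a nonempty set of indices is a square in $\CC(u)$. By Kummer theory, for each $j$ there is an automorphism of $\CC(u)(v_1,\dots,v_n)$ over $\CC(u)$ that changes the sign of $v_j$ alone. It inverts $t_j$ and fixes the other $t_l$. If $t^\bk\in\CC$, then it also fixes $t^\bk$, so $t_j^{2k_j}=1$. But $t_j+t_j^{-1}=2\sqrt{w_j}/[2]\notin\CC$, so $t_j$ is not a root of unity and $k_j=0$.
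\end{proof}

\subsection{}
Let $\Sigma_l$ be a set of representatives, up to sign, of the vectors $\bk\in\ZZ^n$ with $1\le|\bk|\le l$. These are the signed compositions of \cite{B}. Let $\Gamma$ be the list consisting of
\begin{itemize}
\item the constants $([2]^ka_\bk)^2$ for $\bk\in\Sigma_k$, and
\item if $m$ is even, the constants $([2]^ka^1_\bk)^2$ for $\bk\in\Sigma_{k-1}$.
\end{itemize}
Put $F(y)=\prod_{c\in\Gamma}(y-c)$ and $G_{m,k}(y)=y^{e-1}F(y)$. The next statement comprises Theorems 4.6 and 4.11 of \cite{B} and their corollaries.

\begin{theorem}[Blasiak]\label{t dihedral}
The polynomial $G_{m,k}$ has coefficients in $\bA$. The $\bA$-algebra $\nsH^{(k)}_W$ is free as a module, and is presented by the generators $\sP_1,\sP_2$, the relations $\sP_i^2=[2]^k\sP_i$, and
\begin{align*}
\sP_1G_{m,k}(\sP_2\sP_1)&=\sP_2G_{m,k}(\sP_1\sP_2)&&\text{if $m$ is odd},\\
G_{m,k}(\sP_2\sP_1)&=G_{m,k}(\sP_1\sP_2)&&\text{if $m$ is even}.
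\end{align*}
Let $L$ be a field between $K$ and $\Omega$ containing $\Gamma$, such as the field generated over $K$ by all the $\sqrt{w_j}$ and $v_j$. Then $L\nsH^{(k)}_W$ is split semisimple. Its distinct irreducibles are $\nse_+,\nse_-$, the modules $\nsX^{(k)}(c)$ for $c\in\Gamma$, and, if $m$ is even, $\nse_1,\nse_2$.
\end{theorem}

\begin{proof}
Since $\deg\mu_1=m$, Lemmas~\ref{l ordinary} and \ref{l factor}(ii) together with \eqref{e constants} give
\[
\mu_1(x)=(x^e-1)\prod_{j=1}^n(x-t_j^2)(x-t_j^{-2}).
\]
These roots are simple by Lemma~\ref{l independent}. The products of $k$ of them are the $t^{2\bk}$ with $|\bk|\le k$ and, if $e=2$, the $-t^{2\bk}$ with $|\bk|\le k-1$. The elements so listed are distinct, again by Lemma~\ref{l independent}. By Lemma~\ref{l dimension}(ii), $\mu_k$ therefore has the form required in Proposition~\ref{p structure}, and by \eqref{e constants} the list of values $c_k(\lambda_j)$ is $\Gamma$.

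It remains to check that $F\in\bA[y]$. Left multiplication by $g$ is diagonalizable over $\Omega$, so $Z=c_k(g)$ has minimal polynomial $(y-d^2)y^{e-1}F(y)$. On the other hand, $Z$ acts on the free module $\HH_W^{\tsr k}$ by a matrix with entries in $\bA$. Hence $F$ lies in $K[y]$ and is a monic divisor of the characteristic polynomial of this matrix. Since $\bA$ is a unique factorization domain, Gauss's lemma gives $F\in\bA[y]$. The theorem now follows from Proposition~\ref{p structure}.
\end{proof}

\end{document}
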